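\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GK}{\mathcal{GK}^c}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Rt}{\mathrm{Rt}}
\newcommand{\Lt}{\mathrm{Lt}}
\newcommand{\Ch}{\mathrm{Ch}}

\title{Axiomatization of crisp G\"odel modal logics\\ over arbitrary G\"odel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
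We study the logic of $\Box$ and $\Diamond$ over crisp Kripke frames when propositions take values in a G\"odel set $V$, that is, a closed subset of $[0,1]$ containing $0$ and $1$. Rodriguez and Vidal axiomatized the case $V=[0,1]$. We extend their system to every $V$ by an explicit, decidable set of axioms, and prove completeness for deductions from finitely many premises. All the resulting logics are decidable. Strong completeness holds if and only if $V$ is finite, or is uncountable with $0$ either isolated or a condensation point. Exactly eight of the logics given by infinite G\"odel sets are finitely axiomatizable, and three additional schemata suffice to present all eight.
\end{abstract}

\section{Introduction}

A crisp G\"odel-Kripke model is a classical Kripke frame whose worlds assign degrees of truth to propositions. The modalities are evaluated as infima and suprema over successors, so the degrees can be drawn from any closed set $V\subseteq[0,1]$ containing $0$ and $1$. Such a set is called a G\"odel set, and we write $\Log(V)$ for its modal logic. All infinite G\"odel sets have the same propositional tautologies. The modalities, however, can detect limits, limits of limits, and their relative positions, and so $\Log(V)$ depends on $V$.

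The best understood case is $V=[0,1]$. Its mono-modal fragments were axiomatized by Caicedo and Rodriguez \cite{CR10} and by Metcalfe and Olivetti \cite{MO}, and the bi-modal logic of models with a valued accessibility relation in \cite{CR15}. Rodriguez and Vidal \cite{RV} then gave a finite system $\GK$ that is strongly complete for crisp models. B\'ilkov\'a, Frittella and Kozhemiachenko \cite{BFK} extended it to the bi-G\"odel language, again over $[0,1]$. Finite algebras of truth values, mostly with truth constants, are studied in \cite{BEGR}. For witnessed models there are refutation calculi and a recent axiomatization; see \cite{FFGR} and its references.

Less is known about other infinite sets. Caicedo, Metcalfe, Rodr\'iguez and Rogger \cite{CMRR} proved decidability under a regularity condition on $V$, which covers $[0,1]$ and
\[
V_\downarrow=\{0\}\cup\{1/n: n\ge1\},\qquad V_\uparrow=\{1-1/n:n\ge1\}\cup\{1\}.
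\]
Caicedo, Metcalfe, Rodr\'iguez and Tuyt \cite{CMRT} treated arbitrary G\"odel sets when accessibility is an equivalence relation, and obtained decidability by an analysis of left and right accumulation points. In first-order logic, Baaz, Preining and Zach \cite{BPZ} proved that the validities over $V$ are recursively enumerable exactly when
\begin{itemize}
\item[(a)] $V$ is finite, or
\item[(b)] every neighbourhood of $0$ in $V$ is uncountable, or
\item[(c)] $V$ is uncountable and $0$ is isolated in it.
\end{itemize}
Thus no general modal axiomatization can be inherited from the first-order case. As far as we know, neither an axiomatization nor a decision procedure for $\Log(V)$ has been given for arbitrary $V$.

Our contribution is to extend the theorem of Rodriguez and Vidal to all G\"odel sets. For each $V$ we define a system $\GK_V$ and prove the following.
\begin{enumerate}
\item It is sound and complete for deductions from finitely many premises (Theorem~\ref{th:main}), and it is decidable (Corollary~\ref{cor:dec}).
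\item It is strongly complete in cases (a)--(c). In all other cases no finitary calculus is strongly complete (Theorem~\ref{th:strong}).
\item It is finitely axiomatizable if and only if $V$ satisfies an explicit topological condition. The infinite sets satisfying it give exactly eight logics (Theorems~\ref{th:fin} and~\ref{th:nonfin}).
\end{enumerate}
The theorem of \cite{RV} is an ingredient of the proof. The main new step is Lemma~\ref{lem:transfer}, which turns a $[0,1]$-valued model into a $V$-valued one once finitely many values at a single world have been suitably placed in $V$. Formulas that detect iterated limits appear in Preining's work on first-order G\"odel logics \cite{Pr}. Well-quasi-orders were applied to G\"odel sets by Beckmann, Goldstern and Preining \cite{BGP}, who showed that there are only countably many first-order G\"odel logics.

Section~\ref{sec:pre} fixes notation and recalls the results we use. Section~\ref{sec:logic} introduces $\GK_V$, and Section~\ref{sec:comp} proves its completeness. Section~\ref{sec:fin} gives the finite axiomatizations, and Section~\ref{sec:nonfin} shows that no other $\Log(V)$ has one.

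\section{Preliminaries}\label{sec:pre}

\subsection{G\"odel sets}

On $[0,1]$ the connectives $\wedge,\vee,\bot$ denote minimum, maximum and $0$. The value $a\to b$ is $1$ if $a\le b$, and $b$ otherwise. The connectives $\top,\neg,\leftrightarrow$ are defined as usual. Empty conjunctions are $\top$ and empty disjunctions are $\bot$. We use the customary abbreviation $a\prec b:=(b\to a)\to b$, whose value is $1$ if $a<b$, and $b$ otherwise. Hence
\begin{equation}\label{eq:basic}
\begin{gathered}
(a\to b)>a\wedge b\ \text{ implies }\ a\le b,\qquad (a\prec b)>a\wedge b\ \text{ implies }\ a<b,\\
(a\to b)<1\ \text{ implies }\ a>b=(a\to b).
\end{gathered}
\end{equation}
We also put
\[
\Ch(a_0,\dots,a_k):=(a_1\to a_0)\vee\dots\vee(a_k\to a_{k-1})\vee a_k .
\]
This is less than $1$ exactly when $a_0<\dots<a_k<1$.

A \emph{G\"odel set} is a closed set $V$ with $\{0,1\}\subseteq V\subseteq[0,1]$. An \emph{embedding} of G\"odel sets is a strictly increasing continuous map fixing $0$ and $1$. For $X\subseteq[0,1]$ let
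\begin{align*}
\Ls X&:=\{a\in[0,1): (a-\varepsilon,a)\cap X\ne\emptyset\text{ for all }\varepsilon>0\},\\
\Rs X&:=\{a\in[0,1): (a,a+\varepsilon)\cap X\ne\emptyset\text{ for all }\varepsilon>0\}.
\end{align*}
Both operations distribute over finite unions. Writing $\overline X$ for the closure of $X$, we have $\Ls\overline X=\Ls X\subseteq\overline X$, and likewise for $\Rs$.

\subsection{G\"odel modal logics}

Formulas are built from countably many variables with $\wedge,\vee,\to,\bot,\Box,\Diamond$.

\begin{definition}
A \emph{$V$-model} is a classical Kripke frame together with a value $x(p)\in V$ for each world $x$ and variable $p$. Connectives are evaluated world by world, and
\[
x(\Box\varphi)=\inf_y y(\varphi),\qquad x(\Diamond\varphi)=\sup_y y(\varphi),
\]
where $y$ ranges over the successors of $x$, with $\inf\emptyset=1$ and $\sup\emptyset=0$. A formula is \emph{true} at $x$ if its value there is $1$. We write $\Gamma\models_V\varphi$ if $\varphi$ is true at every world of a $V$-model at which all of $\Gamma$ is true, and put $\Log(V):=\{\varphi:\emptyset\models_V\varphi\}$. A \emph{model} is a $[0,1]$-model.
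\end{definition}

The system $\GK$ extends intuitionistic propositional logic by $(\varphi\to\psi)\vee(\psi\to\varphi)$, the necessitation rule for theorems, and the schemata
\begin{align*}
&\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi), && \Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi),\\
&\Diamond(\varphi\vee\psi)\to(\Diamond\varphi\vee\Diamond\psi), && (\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi),\\
&\neg\Diamond\bot, && \Box(\varphi\vee\psi)\to(\Box\varphi\vee\Diamond\psi).
\end{align*}
The system $\GK+A$ has all substitution instances of members of $A$ as further axioms, and the same rules. In each system, $\Gamma\vdash\varphi$ means that $\varphi$ follows from $\Gamma$ and the theorems by modus ponens.

\begin{theorem}[\cite{RV}]\label{th:RV}
For all $\Gamma$ and $\varphi$, we have $\Gamma\vdash_{\GK}\varphi$ if and only if $\Gamma\models_{[0,1]}\varphi$.
\end{theorem}

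\begin{theorem}[\cite{CMRR}]\label{th:CMRR}
$\Log([0,1])$ is decidable.
\end{theorem}

\begin{corollary}\label{cor:ext}
If $\Gamma\nvdash_{\GK+A}\varphi$, there is a model in which all theorems of $\GK+A$ are true everywhere, and which has a world where $\Gamma$ is true and $\varphi$ is not.
\end{corollary}
\begin{proof}
Add the theorems of $\GK+A$ to $\Gamma$ and apply Theorem~\ref{th:RV}. These theorems are closed under $\Box$, so they are true throughout the submodel generated by the resulting world.
\end{proof}

The following facts are modal versions of lemmas in \cite[Section~2]{BPZ}.

\begin{lemma}\label{lem:values}
\leavevmode
\begin{enumerate}
\item Every world lies in a countable submodel in which all formulas keep their values.
\item Let $Q$ be the set of all values of formulas in a model. Let $h\colon Q\to[0,1]$ be monotone, fix $0$ and $1$, and be strictly increasing on $h^{-1}[0,1)$. Suppose that $h$ preserves the infima and suprema defining the values of modal formulas, as it does if it is continuous. Then applying $h$ to the values of the variables applies $h$ to the values of all formulas.
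\end{enumerate}
\end{lemma}
\begin{proof}
For 1, choose for each world and modal formula countably many successors giving the same infimum or supremum, and close under these choices. For 2, note that $h$ commutes with the connectives and use induction on formulas.
\end{proof}

In particular, $\Log(V)\subseteq\Log(U)$ whenever $U$ embeds in $V$. Also, for $c\in(0,1)\setminus Q$ we can \emph{cut} the model at $c$: values below $c$ are kept and values above $c$ become $1$. In a countable model the possible cutting points are dense.

\section{The logic $\GK_V$}\label{sec:logic}

The new axioms say that certain configurations of limit points do not occur in $V$. We first need names for sets of such points.

\begin{definition}
\emph{Sorts} are the expressions built from the constants $\all,\zero,\none$ with binary symbols $\sqcap,\sqcup$ and unary symbols $\Ls,\Rs$. The set $[\tau]_V\subseteq V\setminus\{1\}$ is obtained by reading the constants as $V\setminus\{1\}$, $\{0\}$, $\emptyset$, and the other symbols as $\cap,\cup,\Ls,\Rs$. We omit the subscript when it is clear. Two sorts are \emph{equivalent} if they denote the same set for every $V$.

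A \emph{word} is a non-empty sequence $(\tau_0,\dots,\tau_k)$ of sorts. The set $V$ \emph{realizes} it if there are $a_0<\dots<a_k$ with $a_i\in[\tau_i]_V$, and \emph{omits} it otherwise.
\end{definition}

The next formulas test for an equality, an attained infimum, a limit from the right and a limit from the left:
\begin{align*}
\Eq(\theta,\eta)&:=(\theta\leftrightarrow\eta)\to\theta,\\
\At(\theta,\beta)&:=\big((\Diamond\beta\to\Box\theta)\wedge\Box(\theta\vee(\theta\to\beta))\big)\to\Box\theta,\\
\Rt(\theta,\alpha)&:=\big((\Box\theta\to\Box\alpha)\wedge\Box(\alpha\prec\theta)\big)\to\Box\theta,\\
\Lt(\theta,\eta,\alpha,\beta,\gamma)&:=\big((\Diamond\gamma\prec\Diamond\alpha)\wedge(\Diamond\beta\to\Diamond\alpha)\wedge\Box\kappa\big)\to\Diamond\alpha,
\end{align*}
where
\[
\kappa:=(\alpha\to\gamma)\vee\big((\alpha\to\theta)\wedge(\theta\prec\beta)\big)\vee\big((\alpha\to\eta)\wedge(\eta\to\beta)\big).
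\]

\begin{lemma}\label{lem:tests}
Let $x$ be a world of a model and let $a<1$.
\begin{enumerate}
\item $x(\Eq(\theta,\eta))=a$ if and only if $x(\theta)=x(\eta)=a$.
\item If $x(\At(\theta,\beta))=a$, then $y(\theta)=a$ for some successor $y$ of $x$.
\item If $x(\Rt(\theta,\alpha))=a$, then $x(\Box\theta)=a$, and $y(\theta)>a$ for every successor $y$.
\item If $x(\Lt(\theta,\eta,\alpha,\beta,\gamma))=a$, then $x(\Diamond\gamma)<a=x(\Diamond\alpha)$ and $x(\Diamond\beta)\le a$. Moreover, every successor $y$ satisfies
\begin{equation}\label{eq:three}
y(\alpha)\le y(\gamma)\quad\text{or}\quad y(\alpha)\le y(\theta)<y(\beta)\quad\text{or}\quad y(\alpha)\le y(\eta)\le y(\beta).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is immediate. In the other items, \eqref{eq:basic} shows that the consequent has value $a$ and that each conjunct of the antecedent has value greater than $a$. We keep using \eqref{eq:basic}.

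For 2, we get $x(\Diamond\beta)\le a$. Choose a successor $y$ with $y(\theta)<x(\Box(\theta\vee(\theta\to\beta)))$. Then $y(\theta\to\beta)>y(\theta)$, so $a\le y(\theta)\le y(\beta)\le a$.

For 3, we get $a\le x(\Box\alpha)$. If a successor had $y(\theta)=a$, then $y(\alpha\prec\theta)>a$ would give $y(\alpha)<a$, a contradiction.

For 4, the first two conjuncts give the inequalities at $x$. At a successor $y$ we therefore have $y(\alpha),y(\beta)\le a<y(\kappa)$. Each of the five comparisons in $\kappa$ involves $\alpha$ or $\beta$, so \eqref{eq:three} follows.
\end{proof}

\begin{definition}
The relation $\theta:\tau$, read ``$\theta$ has sort $\tau$'', is generated as follows. We have $\bot:\zero$, $\top:\none$, and $\varphi:\all$ for every $\varphi$. If $\theta:\sigma$ and $\eta:\tau$, then for all formulas $\alpha,\beta,\gamma$,
\begin{gather*}
(\alpha\to\theta):\sigma,\qquad (\theta\wedge\eta):\sigma\sqcup\tau,\qquad \Eq(\theta,\eta):\sigma\sqcap\tau,\qquad \Box\theta:\sigma\sqcup\Rs\sigma,\\
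\At(\theta,\beta):\sigma,\qquad \Rt(\theta,\alpha):\Rs\sigma,\qquad \Lt(\theta,\eta,\alpha,\beta,\gamma):\Ls\sigma\sqcup\tau\sqcup\Ls\tau .
\end{gather*}
The logic $\GK_V$ is the extension of $\GK$ by the axioms
\[
\Ch(\theta_0,\dots,\theta_k),\qquad\text{where }\theta_i:\tau_i\text{ for all }i\text{ and }V\text{ omits }(\tau_0,\dots,\tau_k).
\]
\end{definition}

For example, let $V=\{0,\frac12\}\cup\{\frac12+2^{-n}:n\ge1\}$. Each formula $\Box^n\Rt(p,q)$ has a sort denoting $\{\frac12\}$, and $V$ has no point strictly between $0$ and $\frac12$. So $\Ch(\bot,\varphi,\Box^n\Rt(p,q))$ is an axiom for all $\varphi$ and $n$.

\begin{lemma}[Soundness]\label{lem:sound}
If $\theta:\tau$, then $x(\theta)\in[\tau]_V\cup\{1\}$ at every world $x$ of a $V$-model. Consequently $\Gamma\vdash_{\GK_V}\varphi$ implies $\Gamma\models_V\varphi$.
\end{lemma}
\begin{proof}
Use induction on the derivation of $\theta:\tau$. Every case except $\Lt$ is immediate from the semantics and Lemma~\ref{lem:tests}. Suppose that $\theta:\sigma$, $\eta:\tau$ and $x(\Lt(\theta,\eta,\alpha,\beta,\gamma))=a<1$. Choose successors $y_n$ such that $y_n(\alpha)>x(\Diamond\gamma)$ and $y_n(\alpha)$ converges to $a$. The second or the third alternative of \eqref{eq:three} holds for infinitely many $n$. The second gives $a\in\Ls[\sigma]$, and the third gives $a\in[\tau]\cup\Ls[\tau]$.

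If a new axiom failed in a $V$-model, the values of its arguments would therefore realize an omitted word.
\end{proof}

We next show that the axioms can be recognized effectively, however complicated $V$ is. A \emph{tree} is a sort
\[
\all\sqcap\Ls\sigma_1\sqcap\dots\sqcap\Ls\sigma_m\sqcap\Rs\rho_1\sqcap\dots\sqcap\Rs\rho_n\qquad(m,n\ge0)
\]
whose \emph{left children} $\sigma_i$ and \emph{right children} $\rho_j$ are trees. A \emph{pattern} is a word $(\zero\sqcap\tau_0,\tau_1,\dots,\tau_k)$ in which all $\tau_i$ are trees.

\begin{lemma}\label{lem:pattern}
From a word one can compute finitely many patterns such that a G\"odel set realizes the word if and only if it realizes one of the patterns.
\end{lemma}
\begin{proof}
The operations $\cap,\Ls,\Rs$ distribute over finite unions, and $\Ls,\Rs$ send subsets of $\{0\}$ to $\emptyset$. So every sort is effectively equivalent to a finite, possibly empty, union of sorts $\tau$ or $\zero\sqcap\tau$ with $\tau$ a tree. Distribute these unions over the word, and discard the words in which $\zero$ occurs after the first position. Finally, replace each word $(\tau_0,\tau_1,\dots)$ starting with a tree by $(\zero\sqcap\tau_0,\tau_1,\dots)$ and $(\zero\sqcap\all,\tau_0,\tau_1,\dots)$.
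\end{proof}

An infinite sequence $(x_n)$ in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\le x_j$. A quasi-order without bad sequences is a \emph{wqo}. Finite products of wqos are wqos, and upward closed subsets of a wqo are finitely generated. By Higman's lemma \cite{Hi}, the finite sequences over a wqo form a wqo, where one sequence is below another if it is termwise below a subsequence of it.

\begin{proposition}\label{prop:dec}
For every $V$, the set of words omitted by $V$ and the set of axioms of $\GK_V$ are decidable.
\end{proposition}
\begin{proof}
Define two relations on trees by simultaneous recursion. Put $\sigma\sqsubseteq\tau$ if every left child of $\sigma$ is $\le$ some left child of $\tau$, and likewise for right children. Put $\sigma\le\tau$ if $\sigma\sqsubseteq\tau$, or $\sigma\le\tau'$ for some child $\tau'$ of $\tau$. Induction on the rightmost tree shows that both relations are decidable quasi-orders, and that
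\[
\sigma\sqsubseteq\tau\ \text{ implies }\ [\tau]\subseteq[\sigma],\qquad \sigma\le\tau\ \text{ implies }\ [\tau]\subseteq\overline{[\sigma]}.
\]

We show that $\le$ is a wqo by the argument of Nash-Williams \cite{NW}. Otherwise, choose a bad sequence $(\tau_n)$ in which each term has the least possible size given its predecessors. The children of its terms form a wqo. Indeed, a bad sequence of them would have a tail $(\sigma_i)$ with $\sigma_i$ a child of $\tau_{n_i}$ and $n_0\le n_i$ for all $i$. Then $\tau_0,\dots,\tau_{n_0-1},\sigma_0,\sigma_1,\dots$ would be bad, against minimality. Higman's lemma, applied to the lists of left and right children, now gives $\tau_i\sqsubseteq\tau_j$ for some $i<j$, a contradiction. So $\le$ is a wqo, and by Higman's lemma again, so is $\sqsubseteq$.

Compare two patterns by comparing their initial trees with $\sqsubseteq$ and their remaining letters with the Higman order over $\sqsubseteq$. This is a decidable wqo, and the patterns omitted by $V$ form an upward closed set. That set is finitely generated, hence decidable. Lemma~\ref{lem:pattern} extends the conclusion to words. Finally, each formula has finitely many sorts, which can be computed by recursion on its subformulas.
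\end{proof}

\section{Completeness of $\GK_V$}\label{sec:comp}

We start with a countermodel over $[0,1]$, move finitely many values at one world into $V$, and then rebuild the successors of that world. The following definition says which moves are allowed.

\begin{definition}
A \emph{fragment} is a finite set $S$ of derivable statements $\theta:\tau$ that includes $\bot:\zero$. Let $\Phi$ be the set of formulas $\theta$ in these statements. A \emph{$V$-placement} of $S$ at a world $x$ of a model is a strictly increasing map
\[
f\colon\{x(\theta):\theta\in\Phi\}\cup\{1\}\longrightarrow V
\]
such that $f(1)=1$, and $f(x(\theta))\in[\tau]_V$ whenever $\theta:\tau$ is in $S$ and $x(\theta)<1$. In particular $f(0)=0$.
\end{definition}

Fix a fragment $S$ with set of formulas $\Phi$. A \emph{node} is a sequence $s=(B_0,\dots,B_k)$ of pairwise disjoint non-empty subsets of $\Phi$, called \emph{blocks}, with $\bot\in B_0$. Write $s_i=(B_0,\dots,B_i)$, and let $s^-$ be $s$ without its last block. Thus $s^-$ is the empty sequence $\emptyset$ when $k=0$.

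For a world $y$, list the values of $\Phi$ at $y$, together with $1$, as
\[
0=c_0<\dots<c_m<c_{m+1}=1.
\]
The \emph{profile} of $y$ is the node whose $i$-th block, for $0\le i\le m$, consists of the formulas with value $c_i$. We say that $y$ \emph{passes through} each initial segment of its profile.

For a node $s=(B_0,\dots,B_k)$, use $\Eq$ to combine all the statements of $S$ about members of $B_k$ into one statement $\theta_s:\tau_s$. The set $[\tau_s]$ is the intersection of the sets denoted by their sorts. The value of $\theta_s$ is always $1$ or the value of a member of $B_k$, and it is their common value when they agree. A $V$-placement of $S$ at a world with profile $s$ amounts to a realization of $(\tau_{s_0},\dots,\tau_{s_k})$ in $V$.

The next formulas are a variant of the usual chain normal forms of G\"odel logic. For $0\le i\le k+1$ let $\nu_i$ be the conjunction of $\Phi\setminus(B_0\cup\dots\cup B_{i-1})$. Put
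\begin{gather*}
\delta_i:=\Big(\bigvee B_i\to\nu_i\Big)\wedge(\nu_i\prec\nu_{i+1}),\qquad \chi_s:=\delta_0\wedge\dots\wedge\delta_k,\\
\lambda_s:=\chi_s\to\theta_s,\qquad \mu_s:=\chi_s\wedge\nu_{k+1},\qquad\mu_\emptyset:=\bot .
\end{gather*}
Note that $\lambda_s:\tau_s$.

\begin{lemma}\label{lem:nodes}
Let $j$ be the number of blocks in the longest common initial segment of $s=(B_0,\dots,B_k)$ and the profile of $y$. Then $y(\mu_s)=c_j$. Further, $y(\lambda_s)=c_k$ if $y$ passes through $s$, and $y(\lambda_s)=1$ otherwise. In particular:
\begin{enumerate}
\item If $y$ passes through $s$, then $y(\mu_{s^-})=y(\lambda_s)<y(\mu_s)$. Otherwise $y(\mu_{s^-})=y(\mu_s)$.
\item If $\psi\in B_k$, then $y(\mu_{s^-})\le y(\psi)\le y(\lambda_s)$. If $\psi\in\Phi$ lies in no block of $s$, then $y(\mu_s)\le y(\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $y(\nu_i)=c_i$ for $i\le j$, and $y(\delta_i)=1$ for $i<j$. This settles the case $j=k+1$.

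Let $j\le k$. For $j\le i\le k$ we have $y(\delta_i)\ge y(\nu_i)\ge c_j$. If $y(\delta_j)>c_j$, then \eqref{eq:basic} gives $y(\bigvee B_j)\le c_j<y(\nu_{j+1})$. This makes $B_j$ the $j$-th block of the profile, against the choice of $j$. Hence $y(\chi_s)=c_j$. Both $y(\nu_{k+1})$ and $y(\theta_s)$ are at least $c_j$, so $y(\mu_s)=c_j$ and $y(\lambda_s)=1$. Items 1 and 2 follow from these values and the definition of $\mu_s$.
\end{proof}

Let $S^+$ be the fragment consisting of $\bot:\zero$, the formulas $\Box\psi$, $\Diamond\psi$, $\Diamond\mu_s$ with sort $\all$, and the formulas
\[
\Box\lambda_s,\quad \At(\lambda_s,\mu_{s^-}),\quad \Rt(\lambda_s,\lambda_{s^-}),\quad
\Lt\Big(\bigwedge_{t\in X}\lambda_t,\ \bigwedge_{t\in Y}\lambda_t,\ \mu_s,\ \bigvee_{t\in Z}\mu_t,\ \mu_{s^-}\Big)
\]
with the sorts derived from the statements $\lambda_t:\tau_t$ and $\top:\none$. Here $\psi$ ranges over $\Phi$, $s$ over nodes, and $X,Y,Z$ over sets of nodes. The $\Rt$ formula is included only when $s^-\ne\emptyset$.

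Until Lemma~\ref{lem:transfer}, fix a world $x$ and a $V$-placement $f$ of $S^+$ at $x$. Let $T$ be the finite set of nodes through which some successor of $x$ passes. For $s\in T$ put
\[
\ell(s):=f(x(\Box\lambda_s)),\qquad r(s):=f(x(\Diamond\mu_s)),\qquad r(\emptyset):=0 .
\]
By Lemma~\ref{lem:nodes},
\begin{equation}\label{eq:lr}
\ell(s)\le r(s^-)\le r(s),\qquad \ell(s)<r(s),\qquad \ell(s^-)\le\ell(s)\ \text{ if }s^-\neq\emptyset .
\end{equation}
Moreover, $r(s)=1$ if $s$ is the profile of a successor of $x$.

\begin{definition}
A \emph{run along} $s=(B_0,\dots,B_k)\in T$ is a sequence $v_0<\dots<v_k$ such that
\[
v_i\in[\tau_{s_i}]\quad\text{and}\quad\ell(s_i)\le v_i\le r(s_i^-)\qquad\text{for all }i\le k.
\]
It is \emph{complete} if $r(s)=1$.
\end{definition}

Complete runs will provide the new successors. We first find runs close to their lower bounds, which will take care of the $\Box$-formulas.

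\begin{lemma}\label{lem:low}
Let $s\in T$.
\begin{enumerate}
\item $\ell(s)\in[\tau_s]\cup\Rs[\tau_s]$.
\item If $\ell(s)=r(s^-)$, then $\ell(s)\in[\tau_s]$.
\item If $s^-\ne\emptyset$ and $\ell(s^-)=\ell(s)$, then $\ell(s)\in\Rs[\tau_s]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $x(\Box\lambda_s)<1$, item 1 follows from the sort of $\Box\lambda_s$. By Lemma~\ref{lem:nodes}, the formulas $\lambda_s\vee(\lambda_s\to\mu_{s^-})$ and, for $s^-\neq\emptyset$, $\lambda_{s^-}\prec\lambda_s$ are true everywhere. As $f$ is injective, the hypothesis of 2 gives $x(\At(\lambda_s,\mu_{s^-}))=x(\Box\lambda_s)$, and that of 3 gives $x(\Rt(\lambda_s,\lambda_{s^-}))=x(\Box\lambda_s)$. These two formulas have sorts $\tau_s$ and $\Rs\tau_s$ in $S^+$.
\end{proof}

\begin{proposition}\label{prop:low}
For every $s\in T$ and $\varepsilon>0$ there is a run along $s$ with $v_i<\ell(s_i)+\varepsilon$ for all $i$.
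\end{proposition}
\begin{proof}
Use induction on the length of $s=(B_0,\dots,B_k)$. We first choose $v_k\in[\tau_s]$ with
\[
\ell(s)\le v_k\le r(s^-),\qquad v_k<\ell(s)+\varepsilon,\qquad \ell(s^-)<v_k\ \text{ if }k\ge1.
\]
If $\ell(s)=r(s^-)$, which always holds for $k=0$, then $v_k=\ell(s)$ works by Lemma~\ref{lem:low}(2) and \eqref{eq:lr}. If $\ell(s)<r(s^-)$, use Lemma~\ref{lem:low}(3) when $\ell(s^-)=\ell(s)$, and Lemma~\ref{lem:low}(1) when $\ell(s^-)<\ell(s)$. For $k\ge1$, the earlier terms come from the induction hypothesis for $s^-$ and $\min(\varepsilon,v_k-\ell(s^-))$.
\end{proof}

The $\Diamond$-formulas need a different argument, because $\mu_s$ also takes positive values at worlds that do not pass through $s$. We can no longer prescribe a whole profile in advance. Instead we let $V$ determine how a node is continued.

\begin{lemma}\label{lem:high}
Let $s\in T$ and $r(s^-)<r(s)=a<1$. There are $n\ge1$ and nodes $s=t^0,t^1,\dots,t^n$ in $T$, each obtained by adding one block to the preceding one, such that
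\begin{gather}
r(t^0)=\dots=r(t^{n-1})=a<r(t^n),\label{eq:path}\\
a\in\Ls[\tau_{t^i}]\ \text{ for }0<i<n,\qquad a\in[\tau_{t^n}]\cup\Ls[\tau_{t^n}].\label{eq:good}
\end{gather}
\end{lemma}
\begin{proof}
Suppose not. Among the proper extensions $t\in T$ of $s$, let $X$ consist of those with $a\notin\Ls[\tau_t]$, and $Y$ of those with $a\notin[\tau_t]\cup\Ls[\tau_t]$. Let $Z=\{t\in T:r(t)=a\}$, and put
\[
\theta=\bigwedge_{t\in X}\lambda_t,\quad\eta=\bigwedge_{t\in Y}\lambda_t,\quad\alpha=\mu_s,\quad\beta=\bigvee_{t\in Z}\mu_t,\quad\gamma=\mu_{s^-}.
\]
Then $x(\Diamond\gamma)<x(\Diamond\alpha)=x(\Diamond\beta)<1$. We check \eqref{eq:three} at each successor $y$ of $x$.

If $y$ does not pass through $s$, then $y(\alpha)=y(\gamma)$. Suppose that it does. Lemma~\ref{lem:nodes} gives $y(\mu_s)\le y(\lambda_t)$ for every proper extension $t$ of $s$, so $y(\alpha)\le y(\theta)$ and $y(\alpha)\le y(\eta)$. Since $r$ takes the value $1$ on the profile of $y$, some initial segments $s=t^0,\dots,t^n$ of that profile satisfy \eqref{eq:path}. By assumption they violate \eqref{eq:good}, which leaves two cases.
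\begin{itemize}
\item Some $t^i$ with $0<i<n$ is in $X$. Then $y(\theta)\le y(\lambda_{t^i})<y(\mu_{t^i})\le y(\beta)$.
\item The node $t^n$ is in $Y$. Then $y(\eta)\le y(\lambda_{t^n})=y(\mu_{t^{n-1}})\le y(\beta)$.
\end{itemize}
This proves \eqref{eq:three}. Hence $x(\Lt(\theta,\eta,\alpha,\beta,\gamma))=x(\Diamond\mu_s)$, and $f$ sends this value to $a$. By the sort of this formula in $S^+$,
\[
a\in\bigcup_{t\in X}\Ls[\tau_t]\ \cup\ \bigcup_{t\in Y}\big([\tau_t]\cup\Ls[\tau_t]\big),
\]
contradicting the definitions of $X$ and $Y$.
\end{proof}

\begin{proposition}\label{prop:high}
Let $s\in T$ with $r(s^-)<r(s)$, and let $\varepsilon>0$. Every run along $s$ extends to a complete run whose new terms, if any, are greater than $r(s)-\varepsilon$.
\end{proposition}
\begin{proof}
Use downward induction on the length of $s$. If $r(s)=1$, the given run $v_0,\dots,v_k$ is complete. Otherwise let $a=r(s)$ and take $t^0,\dots,t^n$ from Lemma~\ref{lem:high}. Since $v_k\le r(s^-)$ and $\ell(t^{n-1})<r(t^{n-1})$, the number
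\[
b:=\max\big(v_k,\ a-\varepsilon,\ \ell(t^{n-1})\big)
\]
is less than $a$. By \eqref{eq:good} we can successively choose increasing values $v_{k+i}\in[\tau_{t^i}]\cap(b,a)$ for $0<i<n$.

We have $\ell(t^n)\le r(t^{n-1})=a$. If equality holds, put $v_{k+n}=a$, which lies in $[\tau_{t^n}]$ by Lemma~\ref{lem:low}(2). If not, \eqref{eq:good} gives $v_{k+n}\in[\tau_{t^n}]$ with $\max(b,v_{k+n-1},\ell(t^n))<v_{k+n}\le a$. By \eqref{eq:lr} and \eqref{eq:path} we have obtained a run along $t^n$. Since $r(t^{n-1})<r(t^n)$, the induction hypothesis extends it to a complete run, and all later terms exceed $v_{k+n}$.
\end{proof}

We can now assemble the new model.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
From a finite set $\Sigma$ of formulas one can compute a fragment $S_\Sigma$, whose formulas include $\Sigma$, with the following property. For every G\"odel set $V$, every world $x$ of a model and every $V$-placement $f$ of $S_\Sigma$ at $x$, there is a world $x'$ of a $V$-model such that
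\[
x'(\varphi)=f(x(\varphi))\qquad\text{for all }\varphi\in\Sigma .
\]
\end{lemma}
\begin{proof}
We may assume that $\Sigma$ is closed under subformulas. We use induction on its modal depth. The fragment $S_\Sigma$ will always include $\bot:\zero$ and $\varphi:\all$ for $\varphi\in\Sigma$, and we always put $x'(p)=f(x(p))$ for the variables in $\Sigma$. Since $f$ commutes with the connectives, this settles depth $0$.

For positive depth, let $\Sigma_0=\{\psi:\Box\psi\in\Sigma\text{ or }\Diamond\psi\in\Sigma\}$ and $S=S_{\Sigma_0}$. Form $S_\Sigma$ by adding $S^+$ to the statements above. Then $f$ restricts to a placement of $S^+$, and the preceding results apply.

Consider a complete run $v_0,\dots,v_k$ along $s=(B_0,\dots,B_k)$. Choose a successor $y$ of $x$ passing through $s$. Pass to a countable submodel and cut it between the values $c_k$ and $c_{k+1}$ of $y$. This gives a world whose profile is exactly $s$, and the run defines a $V$-placement of $S$ there. The induction hypothesis yields a world $y'$ of a $V$-model such that, for $\psi\in\Sigma_0$,
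\[
y'(\psi)=v_i\ \text{ if }\psi\in B_i,\qquad y'(\psi)=1\ \text{ if $\psi$ lies in no block of }s.
\]
Take the disjoint union of these models over all complete runs, and add a world $x'$ whose successors are the worlds $y'$. It suffices to prove that $x'(\Box\psi)=f(x(\Box\psi))$ and $x'(\Diamond\psi)=f(x(\Diamond\psi))$ for $\psi\in\Sigma_0$.

If $\psi\in B_i$, Lemma~\ref{lem:nodes}(2) gives
\[
f(x(\Box\psi))\le\ell(s_i)\le v_i\le r(s_i^-)\le f(x(\Diamond\psi)).
\]
If $\psi$ lies in no block, it gives $f(x(\Diamond\psi))\ge r(s)=1$. Thus $x'(\Box\psi)\ge f(x(\Box\psi))$ and $x'(\Diamond\psi)\le f(x(\Diamond\psi))$.

For the converse inequality for $\Box$, we may assume $x(\Box\psi)<1$. There are finitely many profiles, so $x(\Box\psi)$ is already the infimum over the successors with a single profile $\pi$. The formula $\psi$ lies in some block of $\pi$, say the $i$-th, and it agrees with $\lambda_{\pi_i}$ at those successors. Hence $\ell(\pi_i)\le f(x(\Box\psi))$. Runs along $\pi$ are complete, so Proposition~\ref{prop:low} gives $x'(\Box\psi)\le\ell(\pi_i)$.

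For $\Diamond$, we may assume $a:=f(x(\Diamond\psi))>0$. Choose a profile $\pi$ such that $x(\Diamond\psi)$ is the supremum over the successors with that profile. Let $t$ be the longest initial segment of $\pi$ whose blocks do not contain $\psi$. It is non-empty because $a>0$. The formulas $\psi$ and $\mu_t$ agree at those successors, so $r(t)\ge a$. Let $s$ be the shortest initial segment of $t$ with $r(s)\ge a$. Then $r(s^-)<r(s)$. Given $\varepsilon>0$, take a run along $s$ from Proposition~\ref{prop:low} and extend it by Proposition~\ref{prop:high}. At the corresponding successor of $x'$, the value of $\psi$ is $1$ or one of the new terms, so it exceeds $a-\varepsilon$. Therefore $x'(\Diamond\psi)\ge a$.
\end{proof}

\begin{theorem}[Finite strong completeness]\label{th:main}
For every G\"odel set $V$, finite set of formulas $\Gamma$ and formula $\varphi$,
\[
\Gamma\vdash_{\GK_V}\varphi\quad\text{if and only if}\quad\Gamma\models_V\varphi .
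\]
\end{theorem}
\begin{proof}
Soundness is Lemma~\ref{lem:sound}. For completeness let $S=S_{\Gamma\cup\{\varphi\}}$. Let $A$ be the finite set of axioms $\Ch(\theta_{s_0},\dots,\theta_{s_k})$, where $s=(B_0,\dots,B_k)$ is a node for $S$ and $V$ omits $(\tau_{s_0},\dots,\tau_{s_k})$. We show that $\Gamma\models_V\varphi$ implies $\Gamma\cup A\vdash_{\GK}\varphi$.

Suppose that $\Gamma\cup A\nvdash_{\GK}\varphi$. Theorem~\ref{th:RV} gives a world $x$ at which $\Gamma\cup A$ is true and $\varphi$ is not. If $s$ is its profile, then $x(\theta_{s_0})<\dots<x(\theta_{s_k})<1$, so $\Ch(\theta_{s_0},\dots,\theta_{s_k})\notin A$. Hence $V$ realizes $(\tau_{s_0},\dots,\tau_{s_k})$, and $S$ has a $V$-placement at $x$. The Transfer Lemma gives a world of a $V$-model at which $\Gamma$ is true and $\varphi$ is not.
\end{proof}

\begin{corollary}[Decidability]\label{cor:dec}
$\Log(V)$ is decidable for every G\"odel set $V$.
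\end{corollary}
\begin{proof}
Take $\Gamma=\emptyset$ above. The set $A$ is computable from $\varphi$ by Proposition~\ref{prop:dec}, and $\varphi\in\Log(V)$ if and only if $(\bigwedge A\to\varphi)\in\Log([0,1])$. Now apply Theorem~\ref{th:CMRR}.
\end{proof}

For infinite sets of premises, the dividing line is the one found for first-order validity in \cite{BPZ}. The proof adapts the use of perfect sets in that paper and of dense orders in \cite{BZ}.

\begin{theorem}[Strong completeness]\label{th:strong}
If $V$ satisfies one of the conditions \emph{(a)--(c)} of the Introduction, then $\vdash_{\GK_V}$ and $\models_V$ coincide for arbitrary sets of premises. Otherwise $\models_V$ is not finitary.
\end{theorem}
\begin{proof}
For finite $V$, the truth conditions are first-order conditions on the unary predicates ``$\psi$ has value $a$''. So $\models_V$ is finitary by classical compactness, and Theorem~\ref{th:main} applies.

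Assume (b) or (c), and let $\Gamma\nvdash_{\GK_V}\varphi$. Take a model from Corollary~\ref{cor:ext}, make it countable, and cut it above the value of $\varphi$ at the refuting world. Its set $Q$ of values is countable and has $1$ as an isolated point.

Let $P$ be the perfect kernel of $V$, and let $G$ be the distribution function of an atomless probability measure with support $P$. The map $g(t)=\max\{z\in[0,1]:G(z)\le t\}$ is strictly increasing from $[0,1)$ into $P\setminus\{1\}$. It is continuous at $0$, and $g(0)=\min P$. Since $g$ has countably many discontinuities, there is $c\in(0,1)$ such that $g$ is continuous at $cq$ for all $q\in Q$. Put $h(0)=0$, $h(1)=1$, and $h(q)=g(cq)$ for the other $q\in Q$.

In case (b) we have $\min P=0$, so $h$ is continuous. In case (c), continuity can fail only at $0$. But then every formula $\Box\neg\neg\psi\to\neg\neg\Box\psi$ lies in $\Log(V)$, so it is a theorem and is true throughout the model. Hence every infimum with value $0$ is attained, and $h$ preserves it. In both cases Lemma~\ref{lem:values} gives $\Gamma\not\models_V\varphi$.

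For the remaining sets, let $\Delta=\{p_i\prec p_j:i<j\text{ in }\mathbb Q\cap[0,1]\}$. Suppose that $\Delta$ is true at a world $y$ of a $V$-model with $y(p_1)<1$. Then the closed set $V\cap[0,y(p_1)]$ contains an infinite densely ordered subset, so it is uncountable. Thus $\Delta\models_Vp_1$ if $V$ is countably infinite, while no finite part of $\Delta$ entails $p_1$.

Finally, suppose that $0$ is not isolated and has a countable neighbourhood in $V$. The same observation gives
\[
\{\Box\delta:\delta\in\Delta\}\cup\{\neg\Box p_1\}\models_V\bot .
\]
Each finite part of $\Delta$ can be made true with arbitrarily small values of $p_1$. Using such valuations as successors satisfies any finite part of these premises.
\end{proof}

\section{Some finite axiomatizations}\label{sec:fin}

Define $F(V)\subseteq\{0,\Rs,\Ls\}$ as follows. It contains $0$ if $0$ is not isolated in $V$, it contains $\Rs$ if $\Rs V$ has a positive element, and it contains $\Ls$ if $\Ls V\ne\emptyset$. Each of these three kinds of limit is excluded by one formula:
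\begin{align*}
(W_0)\quad&\Box\neg\neg p\to\neg\neg\Box p,\\
(W_\Rs)\quad&\Rt(p,q)\vee\neg\Box p,\\
(W_\Ls)\quad&\big((\Diamond u\prec\Diamond p)\wedge(\Diamond q\to\Diamond p)\wedge\Box((p\to u)\vee(p\prec q))\big)\to\Diamond p .
\end{align*}
The first is familiar from \cite{CR10}, and is the modal form of the isolation axiom of \cite{BPZ}.

\begin{lemma}\label{lem:W}
$W_i\in\Log(V)$ if and only if $i\notin F(V)$.
\end{lemma}
\begin{proof}
A failure of $W_0$ gives an unattained infimum $0$. By Lemma~\ref{lem:tests}(3), a failure of $W_\Rs$ gives an unattained infimum in $(0,1)$. The formula $W_\Ls$ has the same values as $\Lt(p,\bot,p,q,u)$, so by Lemma~\ref{lem:tests}(4) its failure gives an unattained supremum in $(0,1)$.

Conversely, let a strictly monotone sequence $(a_n)$ in $V$, with limit $a$, witness $i\in F(V)$. Then $W_i$ fails at a world whose successors $y_n$ have $y_n(p)=a_n$, $y_n(q)=a$ and $y_n(u)=0$.
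\end{proof}

These formulas suffice when the kinds of limit that occur in $V$ can be combined and iterated without bound.

\begin{definition}
Put
\[
V^{(0)}:=V\cap(0,1),\qquad V^{(n+1)}:=V^{(n)}\cap\Ls V^{(n)}\cap\Rs V^{(n)},
\]
leaving out the $\Ls$ term if $\Ls\notin F(V)$ and the $\Rs$ term if $\Rs\notin F(V)$. An infinite G\"odel set $V$ is \emph{ample} if every $V^{(n)}$ is infinite and, in case $0\in F(V)$, accumulates at $0$.
\end{definition}

\begin{lemma}\label{lem:VF}
For each $F\subseteq\{0,\Rs,\Ls\}$ there is a countable ample set $V_F$ with $F(V_F)=F$.
\end{lemma}
\begin{proof}
Define compact sets $K_n$, each with a distinguished centre. Let $K_0$ be a point. Form $K_{n+1}$ from a new centre and affine copies of $K_n$ in disjoint closed intervals: one sequence converging to the centre from the left if $\Ls\in F$, and one converging from the right if $\Rs\in F$.

Let $V_F$ consist of $0$, $1$, and copies of $K_0,K_1,\dots$ in disjoint closed subintervals of $(\frac12,1)$ increasing to $1$. If $0\in F$, add copies of $K_0,K_1,\dots$ in disjoint closed subintervals of $(0,\frac12)$ decreasing to $0$. Then $F(V_F)=F$. By induction on $n$, the centre of every copy of $K_m$ with $m\ge n$, nested copies included, lies in $V_F^{(n)}$.
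\end{proof}

\begin{theorem}\label{th:fin}
If $V$ is ample, then $\Log(V)$ is axiomatized by
\[
\GK+\{W_i:i\notin F(V)\}.
\]
If $V$ is finite with $N$ elements, it is axiomatized by $\GK+\{W_0,W_\Rs,W_\Ls,\Ch(p_1,\dots,p_N)\}$.
\end{theorem}
\begin{proof}
Soundness follows from Lemma~\ref{lem:W}. Take a model in which the theorems of the proposed system are true everywhere. By Theorem~\ref{th:main} and Corollary~\ref{cor:ext}, it suffices to show that the axioms of $\GK_V$ are true in it.

Call a sort $\tau$ \emph{large} if $[\tau]_V$ contains some $V^{(n)}$. The sort $\all$ is large. If $\sigma$ is large, then so is $\sigma\sqcup\tau$ for any $\tau$, and so is $\sigma\sqcap\tau$ for large $\tau$. Further, for large $\sigma$, the sort $\Ls\sigma$ is large if $\Ls\in F(V)$, the sort $\Rs\sigma$ is large if $\Rs\in F(V)$, and $0\in[\Rs\sigma]$ if $0\in F(V)$.

We claim that a formula which takes the value $0$ somewhere has only sorts whose denotation contains $0$, and that a formula which takes a value in $(0,1)$ has only large sorts. Use induction on the derivation of the sort. The initial cases and the rules for $\to$, $\wedge$, $\Eq$ and $\At$ are immediate from the above and Lemma~\ref{lem:tests}. For the other rules let $\theta:\sigma$ and $\eta:\tau$, and let the new formula have value $a<1$ at $x$.
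\begin{itemize}
\item For $\Box\theta$: if $\theta$ is $0$ at a successor, then $a=0\in[\sigma]$. Otherwise $\theta$ takes a value in $(0,1)$, so $\sigma$ is large. This suffices if $a>0$. If $a=0$, an instance of $W_0$ fails, so $0\in F(V)$ and $0\in[\Rs\sigma]$.
\item For $\Rt(\theta,\alpha)$: the infimum $a=x(\Box\theta)$ is not attained, so $\sigma$ is large. If $a=0$, argue as in the previous case. If $a>0$, an instance of $W_\Rs$ fails, so $\Rs\in F(V)$ and $\Rs\sigma$ is large.
\item For $\Lt(\theta,\eta,\alpha,\beta,\gamma)$: here $a>0$, and we are done if $\tau$ is large. Otherwise $\eta$ takes only the values $0$ and $1$. The third alternative of \eqref{eq:three} then forces $y(\alpha)=0$, so every successor satisfies one of the first two. Hence $W_\Ls$ fails at $x$ with $\alpha,\beta,\gamma$ in place of $p,q,u$, and $\Ls\in F(V)$. A successor with $y(\alpha)>x(\Diamond\gamma)$ has $0<y(\theta)<1$. So $\sigma$ and $\Ls\sigma$ are large.
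\end{itemize}

Now suppose that $\theta_i:\tau_i$ and $x(\theta_0)<\dots<x(\theta_k)<1$. By the claim, a single $V^{(n)}$ is contained in $[\tau_i]$ for all $i$ with $x(\theta_i)>0$, and $0\in[\tau_0]$ if $x(\theta_0)=0$. If $V$ is ample, $V^{(n)}$ is infinite. If $V$ is finite, $V^{(n)}$ has $N-2$ elements, and $\Ch(p_1,\dots,p_N)$ allows at most $N-2$ values in $(0,1)$ at $x$. In both cases $V$ realizes $(\tau_0,\dots,\tau_k)$. Thus no axiom of $\GK_V$ fails at $x$.
\end{proof}

By Lemmas~\ref{lem:W} and~\ref{lem:VF}, the ample sets give exactly eight logics. Four of them come from familiar sets:
\[
\begin{array}{c|c|c}
V&F(V)&\text{axioms added to }\GK\\ \hline
[0,1]&\{0,\Rs,\Ls\}&\text{none}\\
\{0\}\cup[\frac12,1]&\{\Rs,\Ls\}&W_0\\
V_\downarrow&\{0\}&W_\Rs,\ W_\Ls\\
V_\uparrow&\emptyset&W_0,\ W_\Rs,\ W_\Ls
\end{array}
\]
Lemma~\ref{lem:VF} also shows that $\GK$ itself is the logic of a countable G\"odel set.

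The last row is the logic of witnessed crisp models. Indeed, such models satisfy the three axioms, and a cut turns a $V_\uparrow$-countermodel into one with finitely many values. An earlier axiomatization of this particular logic is reported in \cite{FFGR}, so we claim no priority for that row.

\section{Non finite axiomatizability of the remaining logics}\label{sec:nonfin}

We show that the limits needed to realize a word can be spread so far apart that an axiom of bounded modal depth sees at most one of them.

Call a G\"odel set \emph{simple} if it is finite, or has exactly one accumulation point, which is less than $1$ and is approached from one side only. Let $x$ be a world, $d\ge1$, and $\Sigma$ a finite set of formulas. Take the values of $\Sigma$ at the worlds reachable from $x$ in at most $d$ steps, add $0$ and $1$, and let $D(x,d,\Sigma)$ be the closure of this set. A model is \emph{$d$-sparse} if $D(x,d,\Sigma)$ is simple for all $x$ and $\Sigma$. A \emph{$d$-root} is a world without predecessors from which only finitely many worlds are reachable in at most $d$ steps.

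\begin{lemma}\label{lem:sparse}
Let $d\ge1$, and let $\tau$ be built from $\all$ by $\sqcap,\Ls,\Rs$. There is a formula $\theta$, of a sort equivalent to $\tau$, with the following property. For every G\"odel set $U$, every $a\in[\tau]_U$ and every closed neighbourhood $I$ of $a$ in $[0,1]$, some $d$-sparse $U$-model with values in $I\cup\{0,1\}$ has a $d$-root at which $\theta$ has value $a$.
\end{lemma}
\begin{proof}
For formulas $g$ and $\theta$ put $C_g\theta:=\At(g\to\theta,g\wedge\theta)$. This formula has every sort that $\theta$ has. If $g$ is $1$ at one successor $y$ of $x$ and $0$ at all the others, then $x(C_g\theta)=y(\theta)$. Note also that changing a variable at a $d$-root affects no other world and preserves sparseness. Unspecified values below are $0$.

We use induction on $\tau$. For $\all$, take a variable and a single world without successors.

For $\sigma_1\sqcap\sigma_2$, take the formulas $\theta_1,\theta_2$ and disjoint models given by the induction hypothesis for $a$ and $I$. Add a world whose successors are the two roots. Let a fresh variable $g_i$ be $1$ at the $i$-th root and $0$ at the other. The new world is a $d$-root, and $\Eq(C_{g_1}\theta_1,C_{g_2}\theta_2)$ has value $a$ there.

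For $\Rs\sigma$, let $\theta$ be the formula for $\sigma$. Choose $a_n\in[\sigma]_U$ strictly decreasing to $a$, with closed neighbourhoods $I_n\subseteq I$ that lie to the right of $a$ and converge to $a$. Take disjoint models for the pairs $a_n,I_n$, and give a fresh variable $q$ the value $a$ at their roots. Add a world $z$ whose successors are these roots. Then $z(\Rt(\theta,q))=a$.

Now add a path of $d$ new worlds leading to $z$. Its first world is a $d$-root, and the formula obtained by applying $C_\top$ to $\Rt(\theta,q)$ a total of $d$ times has value $a$ there. Within $d$ steps, any added world reaches only finitely many worlds of the $n$-th model, and their values lie in $I_n\cup\{0,a,1\}$. So the values of a finite $\Sigma$ at the worlds it reaches can accumulate only at $a$, and only from the right. The model is therefore $d$-sparse.

For $\Ls\sigma$, do the same from the left, with $\Lt(\theta,\top,\theta,q,\bot)$ in place of $\Rt(\theta,q)$. Since $\top:\none$, this formula has a sort equivalent to $\Ls\sigma$.
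\end{proof}

\begin{proposition}\label{prop:sep}
Suppose that $U$ realizes a word omitted by $V$. Then for every $d\geq1$, some axiom of $\GK_V$ fails in a $d$-sparse $U$-model.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:pattern} we may assume that the word is a pattern $(\zero\sqcap\tau_0,\tau_1,\dots,\tau_k)$, realized in $U$ by $0=a_0<\dots<a_k$. Take formulas $\theta_i$ and disjoint models from Lemma~\ref{lem:sparse} for $\tau_i$ and $a_i$. Add a world whose successors are their roots, marked by fresh variables $g_i$ as before. The model is $d$-sparse, and the axiom
\[
\Ch\big(\Eq(\bot,C_{g_0}\theta_0),\,C_{g_1}\theta_1,\dots,C_{g_k}\theta_k\big)
\]
fails at the new world.
\end{proof}

Together with Theorem~\ref{th:main}, this identifies exactly what the modal language can say about a G\"odel set.

\begin{corollary}\label{cor:incl}
$\Log(V)\subseteq\Log(U)$ if and only if $V$ realizes every word realized by $U$.
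\end{corollary}

\begin{theorem}\label{th:nonfin}
For an infinite G\"odel set $V$ the following are equivalent:
\begin{enumerate}
\item $V$ is ample;
\item $\Log(V)$ is axiomatized by $\GK+A$ for a finite set $A$;
\item $\Log(V)$ is axiomatized by $\GK+A$ for a set $A$ of bounded modal depth.
\end{enumerate}
In particular, exactly eight logics of infinite G\"odel sets are finitely axiomatizable.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:fin}, it remains to prove that 3 implies 1. Let $d\ge1$ bound the modal depth of $A$. We begin with an observation about an arbitrary model.
\begin{quote}
$(*)$ If $D(x,d,\Sigma)$ embeds in $V$ for every finite $\Sigma$, then all substitution instances of members of $A$ are true at $x$.
\end{quote}
Indeed, consider an instance $\varphi(\psi_1,\dots,\psi_n)$ of $\varphi(p_1,\dots,p_n)\in A$, and let $D=D(x,d,\{\psi_1,\dots,\psi_n\})$. Restrict the frame to the worlds within $d$ steps of $x$, and give $p_i$ the original values of $\psi_i$. This is a $D$-model in which $\varphi$ takes at $x$ the original value of the instance. That value is $1$, because $\varphi\in\Log(V)\subseteq\Log(D)$.

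If the instances of $A$ are true throughout a model, then so is all of $\Log(V)$. We apply this twice.

First suppose that $\Rs\in F(V)$, and choose a positive $a\in\Rs V$. Take the formula $\theta$ and the $V$-model of Lemma~\ref{lem:sparse} for $\Rs\,\all$ and $a$. At its root, give fresh variables $q_1,\dots,q_n$ strictly increasing real values below $a$. The instances of $A$ remain true at the root by $(*)$, since finite G\"odel sets embed in $V$. They are true at the other worlds because those worlds still form a $V$-model. As $\Ch(q_1,\dots,q_n,\theta)$ fails at the root, it is not in $\Log(V)$. By soundness, some point of $\Rs V$ has at least $n$ points of $V$ below it. Similarly, if $\Ls\in F(V)$, use $\Ch(\theta,q_1,\dots,q_n)$ with values in $(a,1)$ for some $a\in\Ls V$. This shows that for each $n$ some point of $\Ls V$ has at least $n$ points of $V$ above it.

It follows that every simple set $D$ with $F(D)\subseteq F(V)$ embeds in $V$. This is clear for finite $D$. Otherwise $D$ consists of a strictly monotone sequence starting at $0$ or $1$, its limit, and finitely many points on the other side of the limit. If the limit is $0$, use $0\in F(V)$. If not, the preceding paragraph supplies a limit point of the same kind in $V$ with enough points on its other side.

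Now let $U=V_{F(V)}$. In a $d$-sparse $U$-model, each $D(x,d,\Sigma)$ is a simple subset of $U$, so it embeds in $V$. By $(*)$, all of $\Log(V)$ is true in every such model. Proposition~\ref{prop:sep} then shows that $V$ realizes every word realized by $U$.

Put $\tau_0=\all$ and $\tau_{n+1}=\tau_n\sqcap\Ls\tau_n\sqcap\Rs\tau_n$, leaving out the same terms as in the definition of $V^{(n+1)}$. Since $F(U)=F(V)$, we have $V^{(n)}=[\tau_n]_V\setminus\{0\}$ and $U^{(n)}=[\tau_n]_U\setminus\{0\}$. The ample set $U$ realizes the words $(\tau_n,\dots,\tau_n)$ of every length, and also the words $(\zero\sqcap\Rs\tau_n)$ if $0\in F(V)$. Hence $V$ realizes them too, and $V$ is ample.
\end{proof}

For example, the logic of $V_\downarrow\cup[\frac12,1]$ is decidable but not finitely axiomatizable. The same holds for the G\"odel sets of order type $\omega^n+2$, where $1\le n<\omega$. Their logics are pairwise distinct by Corollary~\ref{cor:incl}, since such a set realizes $(\Ls^m\all)$ exactly when $m\le n$.

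\section{Conclusions}

The axiomatization of crisp G\"odel modal logic extends from $[0,1]$ to every G\"odel set. The logic of $V$ is determined by the finite configurations of iterated one-sided limits that occur in $V$, and is axiomatized by excluding the configurations that do not. It is always decidable, even when the first-order logic of $V$ is not recursively enumerable. Strong completeness and finite axiomatizability do not always persist, and we have characterized the sets for which each does.

The following questions are not settled here.
\begin{enumerate}
\item Is $\Log(V)$ in PSPACE for every $V$? The fragments in the Transfer Lemma grow too quickly to give this bound.
\item Can global consequence, or the logic of transitive frames, be axiomatized for every $V$? The induction on modal depth used here does not cover these cases.
\item Is there a similar classification when the accessibility relation also takes values in $V$?
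\end{enumerate}

\end{document}
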